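\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Fop}{\mathcal F}
\newcommand{\Om}{\Omega}

\title[NONCONVEX SUBLEVEL SETS OF PLANAR TRANSLATORS]
{A SHORT PROOF THAT PLANAR TRANSLATORS\\
CAN HAVE NONCONVEX SUBLEVEL SETS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Liu, Ma and Qiu showed that the zero-Dirichlet solution of the
translating mean curvature equation on a smooth uniformly convex planar
domain can have a nonconvex sublevel set.  We give a short proof of their
theorem, valid at any prescribed negative level.  The domain is defined by
one inequality, and all barriers come from one family of grim-reaper
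profiles in separated variables.
\end{abstract}

\maketitle

\section{Introduction}

Translating solitons describe the type~II singularities of mean-convex
mean curvature flow \cite{HS1999}, and convexity plays a large part in
their classification.  For example, every complete translating graph in
\(\R^3\) is convex \cite{SX2020}.  Complete translators are often obtained
as limits of graphs over bounded domains \cite{Wang2011}, so it is natural
to ask how much convexity these graphs possess.

Over a smooth bounded convex domain \(\Om\subset\R^2\), the translating
graph with zero boundary values is given by
\begin{equation}\label{eq:problem}
 \begin{cases}
 \displaystyle
 \operatorname{div}\!\left(\dfrac{Du}{\sqrt{1+|Du|^2}}\right)
 =\dfrac{1}{\sqrt{1+|Du|^2}}
 &\text{in }\Om,\\[1.1ex]
 u=0&\text{on }\partial\Om.
 \end{cases}
\end{equation}
The solution is negative in \(\Om\).  Wang \cite[p.~1189]{Wang2011} left
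open whether \(\log(-u)\) is concave.  A weaker question is whether the
sets \(\{u<-h\}\), \(h>0\), are convex.

For many elliptic Dirichlet problems such questions are answered
affirmatively by concavity maximum principles; see
\cite{Korevaar1983,Kennington1985,Kawohl1985}.  In the opposite direction,
Wang \cite{Wang2014} found a counterexample for the constant mean curvature
equation.  Hamel, Nadirashvili and Sire \cite{HNS2016} gave counterexamples
for semilinear equations, and Zhang \cite{Zhang2026} did so for strictly
stable solutions.  These developments are surveyed in \cite{ZhangSurvey}.
For \eqref{eq:problem}, Li, Liu, Ma and Qiu \cite[Theorem~1.1]{LLMQ}
constructed a bounded smooth uniformly convex domain on which
\(\{u<-\log2\}\) is not convex.  Our purpose is to give a simpler proof of
their result.

Let \(\rho\geq0\) be a smooth even function supported in
\([-\frac12,\frac12]\), with \(\int\rho=1\) and \(\rho(0)>0\).  Let
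\(p=|\cdot|*\rho\).  Then \(p\) is smooth and even, \(p''=2\rho\), and
\begin{equation}\label{eq:p}
 p\geq p(0)>0,\qquad p''\geq0,\qquad p''(0)>0,\qquad
 p(\xi)=|\xi|\quad\text{for }|\xi|\geq\tfrac12.
\end{equation}
For \(0<q<1\), put
\begin{equation}\label{eq:domain}
 \Om_q=\bigl\{(x,y)\in\R^2:\ |y|<\pi/2,\ \ \cos y>q\,p(qx)\bigr\}.
\end{equation}

\begin{theorem}\label{thm:main}
The set \(\Om_q\) is a bounded \(C^\infty\) uniformly convex domain.  Let
\(u_q\in C^\infty(\Om_q)\cap C(\overline{\Om_q})\) be the unique solution
of \eqref{eq:problem} on \(\Om_q\), and let \(0<h_1\leq h_2<\infty\).  If
\(q\) is sufficiently small, then
\[
 \{u_q<-h\}\quad\text{is not convex for any }h\in[h_1,h_2].
\]
In particular, \(\{u_q<-\log2\}\) is not convex for small \(q\).
\end{theorem}

The last assertion is the theorem of \cite{LLMQ}.  As noted there, it
implies that \(\log(-u_q)\) is not concave.

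The proof compares \(u_q\) with the grim-reaper profile
\(U_q=\log\bigl(qp(qx)/\cos y\bigr)\).  Over the interval
\(1\leq qx\leq7\), the upper level curve of \(U_q\) at height \(-h\) is
straight up to \(O(q^3)\).  The level curve of \(u_q\) lies further out, by
an amount comparable to \(q^2/(qx)^2\).  We determine this displacement
only up to a factor of six, which is enough because no concave function
lies between \(1/(3\xi^2)\) and \(2/\xi^2\) on \([1,7]\).  The barriers
are obtained from \(U_q\) by adding a constant of order \(q^2\) to the
numerator and the denominator, multiplying by a constant close to one, and
adding a small function of \(x\).  Their residual takes a few lines to
compute.

Comparison with a slowly varying one-dimensional solution goes back to
\cite{Wang2014} and is also used in \cite{Zhang2026}.  From \cite{LLMQ} we
take the key observation that the defect appears when the half-width is
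close to \(\pi/2\), and the detection of the defect at three points.  The
inverse-square displacement also appears in Section~5 of that paper, where
it is computed from a corrector.  Explicit barriers for translators in
slabs were used earlier in \cite{BLT}.  Our passage from a rough global
bound to local barriers is in the spirit of Evans's perturbed test
functions \cite{Evans1989}.  What is new is the domain \eqref{eq:domain}
together with the family \eqref{eq:V} below.  They replace the corrector
and its weighted estimates, the caps and their smoothing, the control of
end effects, and the implicit-function analysis of the level curve in
\cite{LLMQ}.  Apart from the classical solvability and regularity of
\eqref{eq:problem}, the proof is self-contained.

Section~\ref{sec:profile} introduces the barriers and computes their
residual.  Section~\ref{sec:domain} treats the domain and the Dirichlet
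problem.  The comparison estimates are proved in
Section~\ref{sec:comparison}, and Theorem~\ref{thm:main} is deduced in
Section~\ref{sec:nonconvex}.

\section{The grim-reaper profile and its perturbations}\label{sec:profile}

This section contains the only calculation with the differential operator
that we need.  We write \(\xi=qx\), and primes denote derivatives in
\(\xi\).  The constants \(C\), and those implicit in \(O(\cdot)\), depend
neither on \(q\) nor on the point \((x,y)\).

\subsection{The operator and the profile}

Multiplied by \((1+|Du|^2)^{3/2}\), the equation in \eqref{eq:problem}
becomes \(\Fop[u]=0\), where
\begin{equation}\label{eq:F}
 \Fop[u]=(1+u_y^2)u_{xx}-2u_xu_yu_{xy}+(1+u_x^2)u_{yy}-(1+u_x^2+u_y^2).
\end{equation}
The grim reaper \(-\log\cos y\) is a solution.  On \(\overline{\Om_q}\),
define
\[
 U_q=\log\frac{qp(\xi)}{\cos y},\qquad
 \omega=\frac1{p(\xi)}-\frac{q}{\cos y}.
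\]
Since \(qp(0)\leq qp(\xi)\leq\cos y\leq1\) there, we have
\begin{equation}\label{eq:basic}
 |U_q|\leq|\log(qp(0))|,\qquad 0\leq\omega\leq\frac1{p(0)}.
\end{equation}

\subsection{The perturbed profiles}

Fix \(\nu,\beta\in\R\) and a smooth function \(\psi\) on \(\R\) with
\(\psi,\psi',\psi''\) bounded.  Set
\begin{equation}\label{eq:V}
 V=(1+\nu q^2)\left[
 \log\frac{qp(\xi)+\beta q^2}{\cos y+\beta q^2}+q\psi(\xi)\right].
\end{equation}
We always take \(q\) so small that \(|\beta|q<p(0)/2\) and
\(1+\nu q^2>0\).  Then \(V\) is smooth on \(\overline{\Om_q}\).  Since
\(\cos y=qp(\xi)\) on \(\partial\Om_q\),
\begin{equation}\label{eq:Vboundary}
 V=(1+\nu q^2)\,q\psi(\xi)\qquad\text{on }\partial\Om_q.
\end{equation}

\begin{lemma}\label{lem:expansion}
As \(q\to0\), uniformly on \(\overline{\Om_q}\),
\begin{align}
 V&=U_q+q\beta\omega+q\psi+O(q^2|\log q|),\label{eq:value}\\
 (\cos y+\beta q^2)^2\,\Fop[V]&=q^2E(\xi,y)+O(q^3),\label{eq:residual}
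\end{align}
where
\begin{equation}\label{eq:E}
 E(\xi,y)=\frac{p''}{p}-\Bigl(\frac{p'}{p}\Bigr)^2\cos^2y
 +\nu\cos2y-\beta\cos y.
\end{equation}
In particular, \(E\) does not depend on \(\psi\).
\end{lemma}

\begin{proof}
The logarithm in \eqref{eq:V} equals
\[
 U_q+\log\Bigl(1+\frac{\beta q}{p}\Bigr)
 -\log\Bigl(1+\frac{\beta q^2}{\cos y}\Bigr)
 =U_q+q\beta\omega+O(q^2),
\]
because \(q^2/\cos y\leq q/p\leq q/p(0)\).  Together with
\eqref{eq:basic}, this gives \eqref{eq:value}.

For the residual, put
\[
 \theta=1+\nu q^2,\qquad s=\cos y+\beta q^2,\qquad
 f=\log(p+\beta q)+q\psi,
\]
so that \(V=\theta(\log q+f(\xi)-\log s)\).  As \(p'\), \(p''\) and
\(1/p\) are bounded on \(\R\), so are \(f'\) and \(f''\), uniformly in
\(q\), and
\begin{equation}\label{eq:f}
 f'=\frac{p'}p+O(q),\qquad
 f''=\frac{p''}p-\Bigl(\frac{p'}{p}\Bigr)^2+O(q).
\end{equation}
We have \(V_{xy}=0\) and
\[
 V_x=\theta qf',\qquad V_{xx}=\theta q^2f'',\qquad
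 V_y=\frac{\theta\sin y}{s},\qquad
 V_{yy}=\frac{\theta(s\cos y+\sin^2y)}{s^2}.
\]
Hence
\[
 \Fop[V]=V_{xx}(1+V_y^2)+V_x^2(V_{yy}-1)+(V_{yy}-1-V_y^2).
\]
Using \(\theta\cos y-s=q^2(\nu\cos y-\beta)\), we find for the three
expressions in parentheses
\begin{align*}
 s^2(1+V_y^2)&=s^2+\theta^2\sin^2y=1+O(q^2),\\
 s^2(V_{yy}-1)&=\theta\sin^2y+q^2s(\nu\cos y-\beta)=\sin^2y+O(q^2),\\
 s^2(V_{yy}-1-V_y^2)&=-\theta\nu q^2\sin^2y+q^2s(\nu\cos y-\beta)\\
 &=q^2(\nu\cos2y-\beta\cos y)+O(q^4).
\end{align*}
No division by \(\cos y\) occurs, so these estimates are uniform.
Therefore
\[
 s^2\Fop[V]
 =q^2\bigl(f''+(f')^2\sin^2y+\nu\cos2y-\beta\cos y\bigr)+O(q^4),
\]
and \eqref{eq:residual} follows from \eqref{eq:f}.
\end{proof}

\section{The domain and the Dirichlet problem}\label{sec:domain}

Here we check that \(\Om_q\) has the required regularity and convexity.

\begin{proposition}\label{prop:domain}
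For \(0<q<1\), the set \(\Om_q\) is a bounded \(C^\infty\) uniformly convex
domain, and \eqref{eq:problem} has a unique solution
\(u_q\in C^\infty(\Om_q)\cap C(\overline{\Om_q})\) on it.
\end{proposition}

\begin{proof}
The function \(\Phi=qp(qx)-\cos y\) is convex on the strip \(|y|<\pi/2\),
so \(\Om_q=\{\Phi<0\}\) is convex.  It contains the origin, since
\(p(0)\leq\frac12\).  Its closure is a compact subset of the strip, since
\(|x|\leq q^{-2}\) and \(\cos y\geq qp(0)\) there.  By \eqref{eq:p},
\(p'(\xi)\neq0\) for \(\xi\neq0\), and \(p''(0)>0\).  Thus
\[
 \Phi_{xx}\Phi_y^2+\Phi_{yy}\Phi_x^2=q^3p''\sin^2y+q^4(p')^2\cos y
\]
is positive at every point of the strip except the origin.  In particular,
\(D\Phi\neq0\) on \(\partial\Om_q\), so the boundary is smooth.  As
\(\Phi_{xy}=0\), its curvature is the displayed quantity divided by
\(|D\Phi|^3\).  The curvature is therefore positive, and it has a positive
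minimum by compactness.

We now use the following classical result of Serrin \cite{Serrin1969}; see
\cite[Theorem~4.1]{Lopez} for a proof in this setting.  If \(\Om\) is a
bounded smooth planar domain with nonnegative boundary curvature, then
\eqref{eq:problem} has a unique solution in
\(C^2(\Om)\cap C(\overline\Om)\).  The solution is smooth in \(\Om\) by
interior elliptic regularity.
\end{proof}

\section{Comparison with the perturbed profiles}\label{sec:comparison}

In this section we apply Lemma~\ref{lem:expansion} twice, first on the
whole domain and then near a single cross-section.

\subsection{Strict comparison}

\begin{lemma}\label{lem:comparison}
Let \(D\subset\R^2\) be bounded and open, and let
\(v,w\in C^2(D)\cap C(\overline D)\).  If \(\Fop[v]>\Fop[w]\) in \(D\) and
\(v\leq w\) on \(\partial D\), then \(v\leq w\) in \(\overline D\).
\end{lemma}

\begin{proof}
Otherwise \(v-w\) has an interior maximum, at which \(Dv=Dw\) and
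\(D^2v\leq D^2w\).  The coefficient matrix \((1+|Dv|^2)I-Dv\otimes Dv\) in
\eqref{eq:F} is positive definite.  Hence \(\Fop[v]\leq\Fop[w]\) at that
point, a contradiction.
\end{proof}

\subsection{A global estimate}

\begin{proposition}\label{prop:global}
There is a constant \(C_0\) such that, for all small \(q\),
\[
 |u_q-U_q|\leq C_0q\qquad\text{on }\overline{\Om_q}.
\]
\end{proposition}

\begin{proof}
Let \(K=1+\sup_\R\bigl(p''/p+(p'/p)^2\bigr)\).  Let \(V_\pm\) and
\(E_\pm\) be given by \eqref{eq:V} and \eqref{eq:E} with
\[
 \nu=\pm K,\qquad\beta=\pm2K,\qquad\psi=0.
\]
For \(|y|\leq\pi/2\),
\[
 \cos2y-2\cos y=-1-2\cos y\,(1-\cos y)\leq-1.
\]
It follows that \(E_+\leq-1\) and \(E_-\geq1\).  By \eqref{eq:residual},
\(\Fop[V_+]<0<\Fop[V_-]\) in \(\Om_q\) for small \(q\).  Both functions
vanish on \(\partial\Om_q\) by \eqref{eq:Vboundary}, so
Lemma~\ref{lem:comparison} gives \(V_-\leq u_q\leq V_+\).  By
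\eqref{eq:value} and \eqref{eq:basic}, we may take \(C_0=1+2K/p(0)\).
\end{proof}

\subsection{The estimate on a cross-section}

\begin{proposition}\label{prop:local}
Fix \(\xi_0\geq1\).  There is a constant \(C=C(\xi_0)\) such that, for all
small \(q\),
\begin{equation}\label{eq:local}
 -\frac{2}{\xi_0^2}\,q\omega-Cq^2|\log q|
 \ \leq\ u_q-U_q\ \leq\
 -\frac{1}{3\xi_0^2}\,q\omega+Cq^2|\log q|
\end{equation}
on \(\Om_q\cap\{qx=\xi_0\}\).
\end{proposition}

\begin{proof}
\emph{Step 1: the sign of the residual.}
Let \(E_\pm\) be given by \eqref{eq:E} with the parameters
\[
 \nu_\pm=\pm\frac1{2\xi_0^2},\qquad
 \beta_+=-\frac1{3\xi_0^2},\qquad
 \beta_-=-\frac2{\xi_0^2}.
\]
At \(\xi_0\) we have \(p=\xi_0\), \(p'=1\) and \(p''=0\).  Thus, for
\(|y|\leq\pi/2\),
\begin{align*}
 \xi_0^2E_+(\xi_0,y)&=-\tfrac12+\tfrac13\cos y\leq-\tfrac16,\\
 \xi_0^2E_-(\xi_0,y)&=\tfrac12+2\cos y\,(1-\cos y)\geq\tfrac12.
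\end{align*}
By continuity there is \(r>0\), independent of \(q\), such that
\(E_+<0<E_-\) on the compact set
\(\{|\xi-\xi_0|\leq r,\ |y|\leq\pi/2\}\).  Put
\[
 L=1+C_0+\frac{2}{\xi_0^2\,p(0)},\qquad
 \psi_\pm(\xi)=\pm L\sin^2\frac{\pi(\xi-\xi_0)}{2r},
\]
and let \(V_\pm\) be given by \eqref{eq:V} with
\((\nu_\pm,\beta_\pm,\psi_\pm)\).  All these data are independent of
\(q\).  Hence \eqref{eq:residual} shows that, for small \(q\),
\[
 \Fop[V_+]<0<\Fop[V_-]\qquad\text{in }
 D:=\Om_q\cap\{|qx-\xi_0|<r\}.
\]

\medskip
\noindent\emph{Step 2: the boundary inequalities.}
On \(\partial D\cap\partial\Om_q\), \eqref{eq:Vboundary} gives
\(V_-\leq0=u_q\leq V_+\).  On the rest of \(\partial D\) we have
\(|\xi-\xi_0|=r\), so \(\psi_\pm=\pm L\).  There \eqref{eq:value},
\eqref{eq:basic} and Proposition~\ref{prop:global} yield
\[
 \pm(V_\pm-u_q)
 \geq q\Bigl(L-\frac{|\beta_\pm|}{p(0)}-C_0\Bigr)-Cq^2|\log q|
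 \geq q-Cq^2|\log q|>0
\]
for small \(q\).  By Lemma~\ref{lem:comparison}, \(V_-\leq u_q\leq V_+\)
in \(D\).  Since \(\psi_\pm(\xi_0)=0\), the estimate \eqref{eq:local} now
follows from \eqref{eq:value}.
\end{proof}

\section{A nonconvex sublevel set}\label{sec:nonconvex}

It remains to evaluate \eqref{eq:local} at three collinear points.

\begin{proposition}[A midpoint defect]\label{prop:gap}
Let \(0<h_1\leq h_2<\infty\).  There are \(c_0,q_0>0\) with the following
property.  For \(0<q<q_0\) and \(h\in[h_1,h_2]\), there are points
\(P_\pm\in\Om_q\), with midpoint \(M\), such that
\[
 u_q(P_\pm)\leq-h-c_0q,\qquad u_q(M)\geq-h+c_0q.
\]
\end{proposition}

\begin{proof}
Let \(\ell(\xi)=(\xi-7)/20\), and consider the points
\[
 Z(\xi)=\Bigl(\frac\xi q,\ \frac\pi2-e^hq\xi-(e^h-1)q^2\ell(\xi)\Bigr),
 \qquad\xi\in\{1,4,7\}.
\]
The formula is affine in \(\xi\), so \(M=Z(4)\) is the midpoint of
\(P_-=Z(1)\) and \(P_+=Z(7)\).  All error terms below are uniform for
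\(h\in[h_1,h_2]\).  At \(Z(\xi)\) we have \(p(\xi)=\xi\) and
\[
 \cos y=e^hq\xi+(e^h-1)q^2\ell(\xi)+O(q^3).
\]
Since \(e^h\geq e^{h_1}>1\), the three points lie in \(\Om_q\) for small
\(q\).  Writing \(a(\xi)=(1-e^{-h})/\xi\), we also obtain
\[
 U_q(Z(\xi))=-h-q\,a(\xi)\ell(\xi)+O(q^2),\qquad
 \omega(Z(\xi))=a(\xi)+O(q).
\]
Proposition~\ref{prop:local}, applied with \(\xi_0=1,4,7\), therefore gives
\[
 a(\xi)\Bigl(-\frac2{\xi^2}-\ell(\xi)\Bigr)-Cq|\log q|
 \ \leq\ \frac{u_q(Z(\xi))+h}{q}\ \leq\
 a(\xi)\Bigl(-\frac1{3\xi^2}-\ell(\xi)\Bigr)+Cq|\log q|.
\]
We use the upper bound at \(\xi=1\) and \(\xi=7\), and the lower bound at
\(\xi=4\).  The corresponding expressions in parentheses are
\[
 -\frac13+\frac3{10}=-\frac1{30},\qquad
 -\frac1{147}-0=-\frac1{147},\qquad
 -\frac18+\frac3{20}=\frac1{40}.
\]
Since \(a(\xi)\geq(1-e^{-h_1})/7\), the assertion holds for small \(q\)
with \(c_0=(1-e^{-h_1})/2000\).
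\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:domain} gives the properties of \(\Om_q\) and the
solution \(u_q\).  For \(q<q_0\) and \(h\in[h_1,h_2]\),
Proposition~\ref{prop:gap} provides two points of \(\{u_q<-h\}\) whose
midpoint lies outside this set.  The last assertion is the case
\(h_1=h_2=\log2\).
\end{proof}

\end{document}
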